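\documentclass[oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,euscript}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Construction}[Proposition]{Construction}

\newcommand{\X}{\EuScript{X}}
\newcommand{\Y}{\EuScript{Y}}
\newcommand{\Z}{\EuScript{Z}}
\newcommand{\U}{\EuScript{U}}
\newcommand{\W}{\EuScript{W}}
\newcommand{\PP}{\EuScript{P}}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\gm}{\mathrm{gm}}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
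\DeclareMathOperator{\Smith}{Smith}

\begin{document}
\title{Descent for geometric motives of algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a motive on an algebraic stack with affine diagonal is geometric as soon as its pullback to an atlas is geometric. This holds in every characteristic, with only the characteristic inverted in the coefficients. Geometric motives therefore satisfy descent, are preserved by the six operations for representable morphisms, and are finitely built from diagonalizable subgroups of the stabilizers. Their Chow weights are local, and they admit a Smith theory. We also show that the descent theorem is false for motivic spectra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Chow weight structures on motives over a scheme were constructed by H\'ebert \cite{Heb} and Bondarko \cite{Bon14}, and with integral coefficients by Bondarko and Ivanov \cite{BI}. An equivariant version was requested in \cite{SVW} and \cite{ES}. Aranha and Chowdhury \cite{AC} supplied it for quotients of quasi-projective schemes in characteristic $0$.

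On a stack $\X$ the unit motive need not be compact, and there are two candidates for the category of finite objects. The first is global. It is the category $\DM_{\gm}(\X,\Lambda)$ of \emph{geometric} motives of \cite{AC}, generated by the stacks that are smooth and quasi-projective over $\X$. The second is local. It consists of the \emph{constructible} motives, those which become geometric on an atlas. This is the condition used for rational \'etale motives in \cite{FK}, and it defines the auxiliary category $\DM_{\gm,\mathrm{ext}}$ announced in \cite{AC}.

The local category inherits descent and the six operations from schemes, but nothing in its definition ties it to equivariant geometry. For $\X=BG$ its objects are coherent systems of motives indexed by all $G$-torsors, whereas a geometric motive is built from finitely many $G$-varieties. Our main theorem is that the two categories coincide.

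Throughout, $k$ is algebraically closed of exponential characteristic $p$, and $\Lambda$ is a commutative $\mathbf{Z}[1/p]$-algebra. An \emph{atlas} is a smooth cover by a scheme which has Nisnevich-local sections after every base change to a scheme.

\begin{introthm}\label{main}
Let $\X$ be an algebraic stack of finite type over $k$ with affine diagonal. For $M\in\DM(\X,\Lambda)$ the following are equivalent.
\begin{enumerate}
\item $M$ is geometric.
\item The pullback of $M$ to an atlas is geometric.
\item $M$ lies in the subcategory generated by the objects $h_!1$, where $h:S\times BD\to\X$ is representable, $S$ is a smooth affine variety and $D$ is a diagonalizable group scheme.
\item $M$ lies in the subcategory generated by the objects $f_*1$, where $f:\Y\to\X$ is projective.
\end{enumerate}
In particular, if $X_\bullet$ is the \v{C}ech nerve of an atlas, then
\[
\DM_{\gm}(\X,\Lambda)\simeq\varprojlim_{n\in\Delta}\DM_{\gm}(X_n,\Lambda).
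\]
Geometric motives are preserved by $\otimes$, $\underline{\Hom}$ and all $f^*$, and by $f_*$, $f_!$ and $f^!$ for all representable $f$.
\end{introthm}

Thus the quasi-projectivity hypothesis in the definition of geometric motives can be dropped, which settles a comparison proposed in \cite{AC}. Condition (3) is an induction theorem in the style of Brauer: even for non-abelian or unipotent stabilizers, diagonalizable subgroups suffice. The theorem has a counterpart for weights.

\begin{introthm}\label{weights}
For $\X$ as in Theorem \ref{main}, the category $\DM_{\gm}(\X,\Lambda)$ has a bounded weight structure whose heart consists of all $M\in\DM(\X,\Lambda)$ that become Chow motives on an affine atlas. In characteristic $0$, every such $M$ is a retract of a finite sum of objects $f_*1_\Y(n)[2n]$, with $\Y$ smooth over $k$ and $f$ projective.
\end{introthm}

So in characteristic $0$, a coherent system of Chow motives indexed by $G$-torsors is always a summand of a sum of twisted motives of smooth projective $G$-varieties. As an application we attach to every such system for $G=\mu_\ell$, with coefficients modulo $\ell$, a motive of fixed points (Theorem \ref{smith}).

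Theorem \ref{main} is not a formal consequence of the six operations.

\begin{introthm}\label{sphere}
Over $\mathbf{C}$, there is an invertible object of $\SH(B\mu_2)$ which is Zariski-locally the sphere spectrum on an atlas, and which is not geometric.
\end{introthm}

The idea of the proof of Theorem \ref{main} is as follows. For a torus $T$, the atlas $X\to[X/T]$ is open in a bundle with fibre $(\mathbf{P}^1)^r$. We take the lowest weight part of $M$ on the atlas, extend it to a Chow motive on this bundle, and push it forward. The resulting Chow motive maps to $M$, and the cone has fewer weights. Only non-equivariant alterations are needed.

Several ingredients are borrowed. The approximation of quotient stacks by schemes is due to Totaro, Edidin--Graham and Morel--Voevodsky \cite{MV}. The construction and gluing of weight structures are due to Bondarko \cite{Bon10}. The use of \cite{AHHR} to push geometric motives forward along closed immersions comes from \cite{AC}. That resolution for torus actions reduces to a non-equivariant problem is a known principle; see for instance \cite{Mar}. A $K$-theoretic analogue of \cite{AC} is in \cite{Lan}. Theorem \ref{main} may also be compared with the permutation resolutions of Balmer and Gallauer \cite{BG}.

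In Section \ref{s:dm} we introduce constructible motives and their weights. Section \ref{s:torus} treats torus quotients, and Section \ref{s:gm} proves Theorem \ref{main}. Theorem \ref{weights} is proved in Section \ref{s:w}. Section \ref{s:smith} contains the Smith theory, and Section \ref{s:sh} proves Theorem \ref{sphere}.

\subsection{Future work}
In positive characteristic we show that the heart comes from smooth projective stacks only for torus quotients. The general case appears to require an equivariant form of alterations, which we do not prove. We do not treat non-affine stabilizers, or coefficients in which $p$ is not invertible.

\subsection{Notation}
Stacks are of finite type over $k$ with affine diagonal. Schemes are separated and of finite type over $k$. Quasi-projective morphisms are representable. We omit $\Lambda$ and write $M\tw{n}=M(n)[2n]$. The subcategory \emph{generated} by some objects is the smallest full stable subcategory that contains their Tate twists and is closed under retracts. Mapping spectra are denoted by $\Map$, and $\Hom=\pi_0\Map$.

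\section{Constructible motives on algebraic stacks}\label{s:dm}

We begin with the facts we need about a scheme $S$. They are proved in \cite{CD} and \cite[\S 2]{BI}; see also the summary in \cite[Thm.~1.2.1]{BI}.
\begin{enumerate}
\item[(S1)] The categories $\DM_{\gm}(S)$ are preserved by the six operations. Pullback along a finite universal homeomorphism is an equivalence.
\item[(S2)] They carry bounded weight structures, invariant under $\tw{1}$. The functors $f^*$ and $f_!$ preserve weights $\le0$, and $f_*$ and $f^!$ preserve weights $\ge0$.
\item[(S3)] For $S$ quasi-projective, the heart consists of the retracts of finite sums of objects $f_*1_Z\tw{n}$, with $Z$ smooth and connected and $f$ projective. These are the \emph{Chow motives}.
\end{enumerate}

A \emph{chart} of a stack $\X$ is a smooth morphism $u:S\to\X$ from a scheme. The category $\DM(\X)$ is the limit of the $\DM(S)$ over all charts, or equivalently over the \v{C}ech nerve of an atlas. Atlases exist by \cite[Thm.~1.2]{DH}. If $G$ is $GL_m$ or a connected solvable group, then $X\to[X/G]$ is an atlas.

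For representable morphisms we have the six operations, with base change, projection formulas, localization and homotopy invariance. For $f$ smooth and representable of relative dimension $d$ we have $f^!\simeq f^*\tw{d}$ and $f_\#\simeq f_!\tw{d}$. The operations commute with pullback to charts. See \cite[\S 2]{AC}, \cite{Cho} and \cite[\S 12]{KR}.

\begin{Definition}
The category $\DM_{\gm}(\X)$ is generated by the objects $f_\#1$ with $f:\Y\to\X$ smooth and quasi-projective.

An object $M$ is \emph{constructible} if $u^*M$ is geometric for every chart $u$. These objects form a category $\DM_c(\X)$. A constructible $M$ has \emph{weights} $\le n$ (resp.\ $\ge n$) if every $u^*M$ does. It is \emph{pure} if it has weights $\le0$ and $\ge0$.
\end{Definition}

\begin{Lemma}\label{local}
\begin{enumerate}
\item Constructibility and weights can be tested on one atlas. In particular, constructible motives have bounded weights.
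\item Constructible motives are preserved by the operations listed in Theorem \ref{main}. In particular $\DM_{\gm}(\X)\subseteq\DM_c(\X)$.
\item The estimates in \textup{(S2)} hold for quasi-projective morphisms of stacks.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $X\to\X$ be an atlas and $S\to\X$ any morphism from a scheme. The smooth morphism $v:X\times_\X S\to S$ has Nisnevich-local sections. So $S$ has a finite stratification such that the inclusion of each stratum factors as $\iota=v\circ s$.

By localization, $M_S$ is an iterated extension of the objects $\iota_!s^*v^*M_S$. Hence it is geometric (resp.\ of weights $\le0$) if $M_X$ is. It is also an iterated extension of the objects $\iota_*s^!v^!M_S$. If $S$ is a chart, then $v^!M_S$ is, up to twists $\tw{n}$, a smooth pullback of $M_X$. This treats weights $\ge0$. We have proved (1), and also that every $f^*$ preserves constructibility.

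The other assertions reduce by base change to (S1) and (S2). For $f$ representable, the source of the base change may be an algebraic space. In that case we stratify it by schemes, and use the first of the two filtrations above for $f_!$ and the second for $f_*$.
\end{proof}

A $G$-scheme is \emph{linearized} if it has an equivariant immersion into the projectivization of a representation. We call a stack \emph{basic} if it is $[X/GL_m]$ with $X$ linearized. By \cite[Prop.~2.6]{HR}, every nonempty reduced stack has a nonempty open substack $[X/GL_m]$ with $X$ quasi-affine. Such a substack is basic.

\begin{Lemma}\label{orth}
If $M,N\in\DM_c(\X)$ have weights $\le0$ and $\ge1$ respectively, then $\Hom(M,N)=0$.
\end{Lemma}

\begin{proof}
For a closed immersion $i$ with open complement $j$ there is a fibre sequence
\begin{equation}\label{loc}
\Map(i^*M,i^!N)\to\Map(M,N)\to\Map(j^*M,j^*N).
\end{equation}
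By Lemma \ref{local}(3) and noetherian induction, we may assume that $\X=[X/GL_m]$ is basic.

Let $U_n$ be the space of surjections $k^n\to k^m$, and put $S_n=(X\times U_n)/GL_m$. This is a scheme, and $u_n:S_n\to\X$ is a chart. The map $\varinjlim u_{n\#}1\to1$ is an equivalence. Indeed, this can be checked on $X$, where it follows from the $\mathbf{A}^1$-contractibility of $\varinjlim U_n$ \cite[\S 4.2]{MV}. Therefore
\[
\Map(M,N)\simeq\varprojlim_n E_n,\qquad E_n=\Map(u_n^*M,u_n^*N).
\]
We have $\pi_0E_n=0$ by (S2). The inclusion $S_n\to S_{n+1}$ is the zero section of a vector bundle followed by an open immersion. By homotopy invariance, \eqref{loc} and (S2), the fibre of $E_{n+1}\to E_n$ has $\pi_0=0$. So the maps $\pi_1E_{n+1}\to\pi_1E_n$ are surjective, and the Milnor sequence gives the result.
\end{proof}

\section{Torus quotients}\label{s:torus}

In this section $T=\mathbf{G}_m^r$, the $T$-scheme $X$ is linearized, and $\X=[X/T]$. Put $\overline T=(\mathbf{P}^1)^r$. The atlas $a:X\to\X$ factors as
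\[
X\simeq[(X\times T)/T]\xrightarrow{\ j\ }\PP:=[(X\times\overline T)/T]\xrightarrow{\ q\ }\X,
\]
where $j$ is an open immersion and $q$ is smooth and projective.

We call a motive on $\X$ or on $\PP$ \emph{elementary} if it is a finite sum of objects $g_*1_{[Y/T]}\tw{n}$, where $Y$ is a smooth linearized $T$-variety and $g$ is induced by an equivariant projective morphism. Elementary motives are pure, and $q_!$ preserves them.

\begin{Lemma}\label{extend}
Every Chow motive on $X$ is a retract of $j^*\overline P$ for some elementary motive $\overline P$ on $\PP$.
\end{Lemma}

\begin{proof}
It is enough to treat $f_*1_Z$ as in (S3). Embed $X$ in $\mathbf{P}(V)$, with coordinates $x_i$ on which $T$ acts by characters $\chi_i$, and let $\overline X$ be its closure. Extend $f$ to a morphism $\overline Z\to\overline X$ from a projective compactification of $Z$. As $f$ is proper, the preimage of $X$ is $Z$. Discard the coordinates that vanish identically on $\overline Z$.

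Fix a prime $\ell\ne p$. By Gabber's theorem \cite[Exp.~X, Thm.~2.1]{ILO} there is an alteration $W\to\overline Z$ of degree prime to $\ell$ such that $W$ is smooth and projective, and the divisors of the $x_i$ on $W$ are supported on a simple normal crossings divisor $E$. Let $T$ act on $\overline T\times W$ through the first factor, and consider the equivariant rational map
\[
\overline T\times W\dashrightarrow\overline X,\qquad(t,w)\mapsto[\chi_i(t)\,x_i(w)]_i .
\]
It is given by sections of a line bundle whose divisors are supported on the simple normal crossings divisor $(\partial\overline T\times W)\cup(\overline T\times E)$. By \cite{Gow}, their base ideal becomes invertible after a sequence of blow-ups, each along the intersection of two components of the total transform of this divisor. These centres are smooth and $T$-stable. We obtain a smooth projective linearized $T$-variety $\overline Y$ and an equivariant morphism $\overline Y\to\overline X\times\overline T$.

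Let $Y$ be the preimage of $X\times\overline T$, and let $Z_\ell$ be its fibre over $1\in T$. By equivariance, the part of $Y$ over $T$ is $T\times Z_\ell$. So $Z_\ell$ is smooth. It is birational to $W$, and $\pi_\ell:Z_\ell\to Z$ is a projective alteration of degree $d_\ell$ prime to $\ell$. For $g:[Y/T]\to\PP$, base change gives
\[
j^*g_*1\simeq f_*\pi_{\ell*}1_{Z_\ell}.
\]
The unit and the Gysin map $1_Z\to\pi_{\ell*}1_{Z_\ell}\to1_Z$ compose to $d_\ell\in\Lambda=\Hom(1_Z,1_Z)$. Finitely many of the $d_\ell$ generate the unit ideal of $\mathbf{Z}[1/p]$. Hence $1_Z$ is a retract of a finite sum of the $\pi_{\ell*}1_{Z_\ell}$, and we apply $f_*$.
\end{proof}

The next proposition is the key step.

\begin{Proposition}\label{key}
Let $M\in\DM_c(\X)$ have weights $\ge0$. There is an elementary motive $Q$ on $\X$ and a map $\varphi:Q\to M$ whose cone has weights $\ge1$.
\end{Proposition}

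\begin{proof}
The object $a^!M=a^*M\tw{r}$ has weights $\ge0$. A weight decomposition gives a Chow motive $P$ on $X$ and a map $\psi:P\to a^!M$ with the following property:
\begin{equation}\label{approx}
\text{every map from a Chow motive to $a^!M$ factors through $\psi$.}
\end{equation}
This property survives precomposition with a split epimorphism. By Lemma \ref{extend} we may therefore assume that $P=j^*\overline P$ with $\overline P$ elementary.

Let $i$ be the closed complement of $j$. Since $a^!M=j^*q^!M$, the obstruction to extending $\psi$ to a map $\overline\psi:\overline P\to q^!M$ lies in
\[
\Hom(i^*\overline P,\ i^!q^!M[1]).
\]
This group vanishes by Lemma \ref{orth}. Choose an extension, put $Q=q_!\overline P$, and let $\varphi:Q\to M$ be adjoint to $\overline\psi$. Then $\overline\psi$ factors through $q^!\varphi$. Applying $j^*$ shows that $\psi$ factors through $a^!\varphi$. So $a^!\varphi$ also has property \eqref{approx}.

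Let $C$ be the cone of $a^!\varphi$. It has weights $\ge0$. For a Chow motive $R$ on $X$, the exact sequence
\[
\Hom(R,a^!Q)\twoheadrightarrow\Hom(R,a^!M)\to\Hom(R,C)\to\Hom(R,a^!Q[1])=0
\]
shows that $\Hom(R,C)=0$. In a weight decomposition $R\to C\to C_{\ge1}$ the object $R$ is a Chow motive, so the first map vanishes and $C$ is a retract of $C_{\ge1}$. We conclude by Lemma \ref{local}(1).
\end{proof}

\begin{Theorem}\label{torus}
Every pure motive on $\X=[X/T]$ is a retract of an elementary motive. Elementary motives generate $\DM_c(\X)$, and $\DM_c(\X)=\DM_{\gm}(\X)$.
\end{Theorem}

\begin{proof}
After a shift, a constructible $M$ has weights in $[0,b]$. Take a cofibre sequence $Q\to M\to C$ as in Proposition \ref{key}. If $b=0$, then $M\to C$ vanishes by Lemma \ref{orth}, so $M$ is a retract of $Q$. If $b>0$, then $C[-1]$ has weights in $[0,b-1]$. Induction on $b$ proves the first two assertions.

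It remains to see that elementary motives are geometric. Let $Y\to X$ be equivariant and projective, with $Y$ linearized. Then $Y$ is closed in $X\times\mathbf{P}(V')$ for a representation $V'$, with open complement $U$. By localization and purity, $g_*1_{[Y/T]}$ is a twist of the cone of the map between the motives of $[U/T]$ and $[(X\times\mathbf{P}(V'))/T]$ over $\X$. Both stacks are smooth and quasi-projective over $\X$.
\end{proof}

\section{Geometric motives}\label{s:gm}

We now pass from tori to general stacks. Let $T\subseteq B\subseteq GL_m$ be the diagonal torus and the upper triangular subgroup.

\begin{Lemma}\label{split}
Let $\X=[X/GL_m]$ be basic, with projections $c:[X/T]\to\X$ and $\rho:[X/B]\to\X$. Every $M\in\DM(\X)$ is a retract of $c_\#c^*M\simeq\rho_\#\rho^*M$. Consequently $\DM_c(\X)=\DM_{\gm}(\X)$.
\end{Lemma}

\begin{proof}
As $B/T$ is an affine space, $c_\#1\simeq\rho_\#1$. This motive is pure, since $\rho$ is smooth and projective. Over the atlas $X$ the morphism $\rho$ has a section, so the cone of $\rho_\#1\to1$ has weights $\ge1$. By Lemma \ref{orth}, the map $\rho_\#1\to1$ is a split epimorphism. Tensoring with $M$ gives the first assertion.

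The morphism $c$ is smooth and affine, so $c_\#$ preserves geometric motives. The second assertion now follows from Theorem \ref{torus}.
\end{proof}

We use the following case of the local structure theorem of Alper, Hall, Halpern-Leistner and Rydh. It is valid in every characteristic.

\begin{Theorem}[{\cite[Thms.~1.3(1) and 1.5]{AHHR}}]\label{slice}
Let $\Z\subseteq\X$ be a closed substack, and let $\W_0=[\Spec A_0/T]\to\Z$ be smooth and representable, where $T$ is a torus. Then $\W_0\to\X$ factors through a smooth affine morphism $[\Spec A/GL_n]\to\X$.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{local}, condition (2) says that $M$ is constructible, and each of the other conditions implies it.

\emph{(2) implies (1).} We use noetherian induction on a reduced closed substack $\Z$ on which $M$ is supported. Choose an open immersion $j:\U\to\X$ such that $\Z\cap\U=[Z/GL_m]$, with $Z$ nonempty and quasi-affine. The cone of $j_\#j^*M\to M$ has smaller support, and $j_\#$ preserves geometric motives. So we may replace $\X$ by $\U$. Then $M=i_!N$, where $i:\Z=[Z/GL_m]\to\X$ is a closed immersion and $N$ is constructible.

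The scheme $Z$ has a finite cover by $T$-stable affine open subsets, namely non-vanishing loci of semi-invariant functions. Their intersections are again affine. By Lemma \ref{split} and the Mayer--Vietoris sequence, we may assume that $N=f_{0!}N_0$. Here $f_0:\W_0=[\Spec A_0/T]\to\Z$ is smooth and representable, and $N_0$ is constructible.

By Theorem \ref{slice} we can write $i\circ f_0=f\circ e$, where $f:\W\to\X$ is smooth and affine and $\W$ is basic. The morphism $e$ is representable, so $e_!N_0$ is constructible. It is therefore geometric, by Lemma \ref{split}. Since $f_!$ agrees with $f_\#$ up to twists, $M=f_!e_!N_0$ is geometric.

\emph{(2) implies (3) and (4).} Stratify $\X$ by basic stacks. By localization, Lemma \ref{split} and Theorem \ref{torus}, the category $\DM_c(\X)$ is generated by objects $h_!1$. Here $h:[Y/T]\to\X$ is quasi-projective and $Y$ is a linearized variety for some torus $T$.

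By Thomason's generic slice theorem \cite[Prop.~4.10]{Tho}, $Y$ is stratified by $T$-varieties $S\times T/D$, where $D\subseteq T$ is a subgroup scheme and $S$ is smooth and affine with trivial action. Their quotients are the stacks $S\times BD$. Localization gives (3).

For (4), factor $h$ as an open immersion followed by a projective morphism $\overline h$. Let $\partial h$ be the restriction of $\overline h$ to the closed complement. Then $h_!1$ is the fibre of $\overline h_*1\to(\partial h)_*1$.

The remaining assertions hold for $\DM_c$ by Lemma \ref{local}, and hence for $\DM_{\gm}$.
\end{proof}

\section{Weight structures}\label{s:w}

Call a stack $\X$ \emph{good} if its pure motives generate $\DM_c(\X)$. We recall Bondarko's criterion \cite[Prop.~1.4.2(5)]{BI}. If an additive class of objects with no maps of positive degree generates an idempotent complete stable category under cones, shifts and retracts, then its retracts form the heart of a bounded weight structure.

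By Lemma \ref{orth}, this applies to the pure motives on a good stack. The two halves of the resulting weight structure are contained in our classes of weights $\le0$ and $\ge0$. They equal these classes, again by Lemma \ref{orth}. Thus $\X$ is good if and only if our two classes form a bounded weight structure.

\begin{Lemma}\label{glue}
\begin{enumerate}
\item If an open substack of $\X$ and its closed complement are good, then $\X$ is good.
\item Let $g:\Y\to\X$ be projective, and suppose that every constructible $M$ on $\X$ is a retract of $g_*N$ with $N$ constructible. If $\Y$ is good, then so is $\X$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), the categories $\DM_c$ form a recollement by Lemma \ref{local}. So the two weight structures glue \cite[Prop.~1.4.2(10),(11)]{BI}. The glued classes are defined by $(i^*,j^*)$ and by $(i^!,j^*)$, and they agree with ours by localization and Lemma \ref{local}(3). Part (2) holds because $g_*$ preserves pure motives.
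\end{proof}

Part (2) applies to the flag bundle $\rho$ of Lemma \ref{split}. It also applies to finite universal homeomorphisms, by (S1), and to finite \'etale morphisms whose degree is a power of $p$, by the trace.

\begin{Lemma}\label{borel}
Let $B$ act on a quasi-affine variety $Z$. Then $[Z/B]$ has a nonempty good open substack.
\end{Lemma}

\begin{proof}
By Rosenlicht's theorem, after shrinking $Z$ there is an invariant morphism $Z\to S$ onto a variety whose geometric fibres are, as sets, the orbits. Let $K$ be the perfect closure of $k(S)$, and let $O$ be the reduced fibre over $K$. The reduced stabilizers of the points of $O(\overline K)$ all have the same image $D\subseteq T$, which is defined over $k$.

Over an algebraically closed field, an extension of a diagonalizable group by a unipotent group splits, and all splittings are conjugate \cite[Thms.~16.26, 16.27]{Mil}. Apply this to a reduced stabilizer and to the preimage of $D$ in $B$. It follows that $D$ fixes a point of $O(\overline K)$, and that the centralizer of $D$ in $B$ acts transitively on these fixed points. This centralizer is connected and split solvable, so one of the fixed points is $K$-rational \cite[Thm.~15.11]{Bor}. Its reduced stabilizer is $D\ltimes N$, with $N$ smooth and unipotent.

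Put $H=D\ltimes N^0$. The morphism $B_K/H\to O$ is a finite \'etale morphism of $p$-power degree followed by a finite universal homeomorphism. Choose a $B$-normal series of the unipotent radical of $B$ with quotients $\mathbf{G}_a$. Intersect it with $N^0$ and take reduced identity components. Since $K$ is perfect, this gives an $H$-normal series of $N^0$ whose nontrivial quotients are $\mathbf{G}_a$, with linear action of $D$.

After shrinking $S$, all of this spreads out over an affine finite radicial cover $S'\to S$. We get a finite morphism $B_{S'}H\to[Z/B]$, and by Lemma \ref{glue}(2) it suffices to show that $B_{S'}H$ is good.

The series above exhibits $b:S'\times BD\to B_{S'}H$ as a composite of torsors under line bundles. Hence $b^*$ is fully faithful. It detects weights, because an atlas of the source is an atlas of the target. It is essentially surjective on constructible motives, because $H\to D$ gives a retraction of $b$. Finally, $S'\times BD=[(S'\times T/D)/T]$ is good by Theorem \ref{torus}.
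\end{proof}

\begin{proof}[Proof of Theorem \ref{weights}]
By Lemma \ref{borel}, Lemma \ref{glue}(1) and noetherian induction, $[Z/B]$ is good for every quasi-affine $B$-scheme $Z$. By Lemma \ref{glue}(2), so is $[Z/GL_m]$ for every quasi-affine $GL_m$-scheme $Z$. A second noetherian induction shows that every stack is good. Together with Theorem \ref{main}, this proves the first assertion.

Suppose that $k$ has characteristic $0$, and let $f:\Y\to\X$ be projective with $\Y$ reduced. Resolution of singularities is functorial for smooth morphisms \cite{Wlo}. So there is a projective morphism $\widetilde\Y\to\Y$ from a smooth stack which is an isomorphism over a dense open $\U$, with $\U$ also dense in $\widetilde\Y$. Compare the localization sequences for $\U\subseteq\Y$ and $\U\subseteq\widetilde\Y$, and argue by induction on the dimension of the pullback of $\Y$ to a fixed atlas of $\X$. This shows that in Theorem \ref{main}(4) it suffices to take $\Y$ smooth. The corresponding objects $f_*1_\Y\tw{n}$ are pure, and Bondarko's criterion identifies the heart.
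\end{proof}

\section{Smith theory}\label{s:smith}

We apply Theorem \ref{main}(3) to obtain a motivic form of Treumann's Smith theory \cite{Tre}. The role of purity is like that of parity in \cite{LL}.

Let $\ell\ne p$ be prime, let $\Lambda$ be an $\mathbf{F}_\ell$-algebra, and let $G=\mu_\ell$ act on a quasi-projective scheme $X$ with fixed locus $F$. Put $\X=[X/G]$. Call a motive on $\X$ \emph{free} if it lies in the subcategory generated by the $h_!1_S$, where $h:S\to\X$ is a morphism from a scheme. Let $\Smith(\X)$ be the idempotent completion of the quotient of $\DM_c(\X)$ by the free motives.

The category of \emph{periodic Chow motives} on $F$ is the idempotent completion of the category whose objects are Chow motives on $F$ and whose morphism groups are $\bigoplus_{n\in\mathbf{Z}}\Hom(A,A'\tw{n})$.

\begin{Theorem}\label{smith}
The category $\Smith(\X)$ has a bounded weight structure for which the quotient functor is weight exact. The homotopy category of its heart is the category of periodic Chow motives on $F$. For a smooth $G$-variety $Y$ projective over $X$, the quotient functor sends the Chow motive of $[Y/G]$ to that of $Y^G$.
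\end{Theorem}

\begin{proof}
Let $x:1\to1\tw{1}$ be the first Chern class of the standard line bundle $L$ on $BG$. It is nilpotent on every scheme over $\X$, and hence on every free motive. The complement of the zero section in $L^{\oplus n}$ over $\X$ is a scheme. So by localization, the cone of $x^n$ on any constructible motive is free. These two facts give
\[
\Hom_{\Smith(\X)}(M,N)=\varinjlim_n\Hom(M,N\tw{n}),
\]
with transition maps $x$. The images of the pure motives thus have no maps of positive degree. They generate, so Bondarko's criterion gives the weight structure.

Let $i:F\times BG\to\X$ be the inclusion and $\pi:F\times BG\to F$ the projection. In Theorem \ref{main}(3), the group $D$ is either trivial or isomorphic to $G$. In the first case $h_!1$ is free. In the second, $h$ is induced by a morphism $g:S\to F$, and $h_!1=i_*\pi^*g_!1_S$. So the pure objects $i_*\pi^*A$, with $A$ a Chow motive on $F$, generate $\Smith(\X)$. Their retracts therefore form the heart.

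By \cite[\S 6]{Voe}, the motive of $BG$ is $\bigoplus_{n\ge0}\bigl(1\tw{n}\oplus1\tw{n+1}[-1]\bigr)$, with $x^n$ as the projection to $1\tw{n}$. For Chow motives $A$ and $A'$ the shifted summands contribute nothing, by (S2). Hence
\[
\Hom(\pi^*A,\pi^*A')=\prod_{n\ge0}\Hom(A,A'\tw{-n})\,x^n .
\]
This product is finite. Indeed, for the generators in (S3) its terms are Chow groups of a fixed fibre product, in dimensions growing with $n$ \cite{Jin}. Inverting $x$ gives the stated morphism groups.

The last assertion follows from localization, since $[(Y\smallsetminus Y^G)/G]$ is a scheme.
\end{proof}

\section{Motivic spectra}\label{s:sh}

Let $k=\mathbf{C}$ and $G=\mu_2$. Geometric objects of $\SH(BG)$ are defined by the same generators as for $\DM$. The construction below uses $2$-adic multiples of a line bundle, a device that is classical in the study of stunted projective spaces.

\begin{Construction}
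Put $B_n=(\mathbf{A}^{n+1}\smallsetminus0)/G$, and let $L$ be the standard line bundle. The class $L-1\in K_0(B_n)$ is nilpotent and satisfies $(L-1)^2=-2(L-1)$. So it is killed by a power of $2$, and every $\alpha\in\mathbf{Z}_2$ gives a compatible family $\alpha(L-1)\in K_0(B_n)$.

On smooth schemes, $K$-theory is an $\mathbf{A}^1$-invariant Nisnevich sheaf. The map $\varinjlim B_n\to BG$ is a motivic equivalence \cite[\S 4, Prop.~2.6]{MV}. By the Milnor sequence, our family therefore comes from a map of presheaves $BG\to K$. Composing with the $J$-homomorphism $K\to\operatorname{Pic}(\SH)$ \cite[\S 16.2]{BH} gives an invertible object $E_\alpha\in\SH(BG)$. On each chart it is the Thom spectrum of a virtual bundle of rank $0$, so it is Zariski-locally the sphere spectrum.
\end{Construction}

\begin{proof}[Proof of Theorem \ref{sphere}]
We show that $E_\alpha$ is not geometric if $\alpha\notin\mathbf{Z}$. Let $p_n:B_n\to\Spec\mathbf{C}$ be the structure map. For $E\in\SH(BG)$, let $H(E)$ be the mod $2$ cohomology of the Betti realization of $\varinjlim p_{n\#}(E|_{B_n})$. The diagonals of the $B_n$ make it a module over $H^*(\mathbf{RP}^\infty)=\mathbf{F}_2[t]$, with Steenrod operations satisfying the Cartan formula. The operations extend to $H(E)[t^{-1}]$. This defines a cohomological functor to the abelian category of graded $\mathbf{F}_2[t^{\pm1}]$-modules with compatible Steenrod operations.

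Call such a module \emph{unipotent} if it has a finite filtration whose quotients are shifts of $\mathbf{F}_2[t^{\pm1}]$. These quotients are simple, so unipotent modules are closed under subobjects, quotients and extensions. The objects $E$ with $H(E)[t^{-1}]$ unipotent thus form a thick subcategory, which is stable under Tate twists.

This subcategory contains the geometric objects. Indeed, let $E$ be the suspension spectrum of $[Y/G]$, for a smooth quasi-projective $G$-variety $Y$. The localization theorem \cite[\S 4]{Qui} gives
\[
H(E)[t^{-1}]=H^*_G(Y(\mathbf{C}))[t^{-1}]\simeq H^*(Y^G(\mathbf{C}))\otimes\mathbf{F}_2[t^{\pm1}].
\]
Filtering the first factor by degree shows that this is unipotent.

On the other hand, $H(E_\alpha)$ is free of rank one on a Thom class $\theta$, with
\[
\operatorname{Sq}(\theta)=(1+t^2)^{\alpha}\theta=(1+t)^{2\alpha}\theta .
\]
If $H(E_\alpha)[t^{-1}]$ were unipotent, some $t^m\theta$ with $m\in\mathbf{Z}$ would be fixed by $\operatorname{Sq}$. Then $(1+t)^{m+2\alpha}=1$ in $\mathbf{F}_2[[t]]$, so $m+2\alpha=0$. Since $\alpha\in\mathbf{Z}_2$, this forces $\alpha\in\mathbf{Z}$.
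\end{proof}

\end{document}
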